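\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\df}{\mathrm d}
\DeclareMathOperator{\VaR}{VaR}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Characterising the Risk Measures that are Jointly Elicitable with Value at Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
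\maketitle

\begin{abstract}
\textbf{Abstract.}
Expected Shortfall and Range Value at Risk have no strictly consistent scoring functions of their own, but they acquire them when they are reported together with Value at Risk (VaR) at suitable levels. Which other risk measures share this property has been known only within special classes, notably the comonotonically additive one. This paper gives the answer for all convex risk measures and for all continuous monetary risk measures, with any finite number of VaR levels. The levels cut a distribution into blocks, and joint elicitability holds exactly for shortfall risk measures whose loss function may change from block to block. The coherent solutions form an explicit finite-dimensional family which contains Expected Shortfall, expectiles and tail expectiles. Convex level sets are sufficient for joint elicitability in the continuous convex case, but not in the general monetary case. No smoothness is imposed on the scoring functions.
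\end{abstract}

\noindent\textit{MSC2020 classes:} 62C99; 62P05; 91G70

\section{Introduction}

Competing forecasts of a risk measure are usually ranked by their average score on the realised losses. Such a ranking is meaningful if the expected score is uniquely minimised by the true value of the risk measure. A functional for which a score of this kind exists is called \emph{elicitable} (Osband, 1985; Gneiting, 2011), and comparative backtests rest on this property (Nolde and Ziegel, 2017). Every elicitable functional has convex level sets (CxLS): a mixture of two distributions with the same value has that value again.

For a single risk measure the consequences are well understood. Under regularity conditions, the CxLS property leads to the shortfall risk measures of F\"ollmer and Schied (2002); see Weber (2006), Bellini and Bignozzi (2015) and Delbaen et al.\ (2016). The only elicitable coherent risk measures are expectiles (see also Ziegel, 2016), and the only elicitable distortion risk measures are the mean and Value at Risk (VaR) (Kou and Peng, 2016).

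More can be elicited if VaR forecasts are reported as well. Expected Shortfall (ES) is jointly elicitable with VaR at the same level (Acerbi and Sz\'ekely, 2014; Fissler and Ziegel, 2016). Fissler and Ziegel (2021) showed that Range Value at Risk (RVaR) is jointly elicitable with two VaRs. They wrote RVaR as a \emph{difference} of two minimal expected quantile scores and compensated for the negative sign by adding sufficiently steep quantile scores. Frongillo and Kash (2021) extended this to linear combinations of minimal expected scores. Fissler et al.\ (2024) related the joint elicitability of a tail risk measure and VaR to the elicitability of its generator, and obtained the tail expectile as a new example.

A counterpart of the one-dimensional characterisations has been missing. Brehmer (2017) lists necessary and sufficient conditions for joint elicitability as an open problem. The closest result is due to Wang and Wei (2020), who describe it as a partial answer to the open question of characterising multi-dimensional elicitability. They determine the signed Choquet integrals which have CxLS together with one quantile. Under a continuity assumption, this singles out ES among comonotonically additive coherent risk measures. Embrechts et al.\ (2021) characterise ES among those coherent risk measures which are themselves minimal expected scores. Neither class contains the non-trivial expectiles. This leaves the following question: \emph{for which risk measures $\rho$ is $(\VaR_{\alpha_1},\dots,\VaR_{\alpha_k},\rho)$ elicitable?}

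We answer it for every $k$, for all continuous monetary risk measures (Corollary~\ref{cor:char}) and, without a continuity assumption, for all convex ones (Theorem~\ref{thm:convex}). With $\alpha_0=0$ and $\alpha_{k+1}=1$, the vector is elicitable if and only if there are increasing functions $\ell_0,\dots,\ell_k\colon\R\to\R$ such that $\rho(F)$ is the point at which
\[
r\mapsto\sum_{j=0}^k\int_{\alpha_j}^{\alpha_{j+1}}\ell_j\big(\VaR_u(F)-r\big)\dd u
\]
changes sign. We call such a $\rho$ a \emph{block shortfall}. In the coherent case each $\ell_j$ is linear on both half-lines (Corollary~\ref{cor:coherent}).

For fixed $r$, the displayed expression is a signed sum of minimal expected quantile scores. The sufficiency proof applies the device of Fissler and Ziegel (2021) to all $r$ at once, and it yields scores which extend theirs and those of Fissler et al.\ (2024). The main work is the converse, which shows that this device produces every solution. We use the separation argument of Weber (2006) on sets of distributions with fixed quantiles, and we connect these sets through distributions with gaps in their support. Related rank-dependent functionals appear in decision theory (Chew and Epstein, 1989), and Mao and Cai (2018) study the convexity and coherence of shortfalls with distorted probabilities. It is known from Wakker (1993) that additive representations on rank-ordered sets may become infinite at the boundary. Here this phenomenon is exactly what separates the CxLS property from elicitability.

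Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:results} constructs the scores and proves the characterisation for continuous monetary risk measures. Convex, coherent and positively homogeneous risk measures are treated in Section~\ref{sec:convex}, and Section~\ref{sec:discussion} draws some conclusions for backtesting. The Appendix contains three auxiliary lemmas.

\section{Notation and Definitions}\label{sec:notation}

\subsection{Risk measures and block shortfalls}

Positive values represent losses, and `increasing' is meant in the weak sense. Let $\F_c$ be the class of compactly supported distributions on $\R$. For $u\in(0,1)$ put $q_u(F)=\{y\,|\,F(y-)\le u\le F(y)\}$, $\VaR_u(F)=\min q_u(F)$ and $\ES_u(F)=(1-u)^{-1}\int_u^1\VaR_v(F)\dd v$. We write $F_Y$ for the law of $Y$ and $\tau_tF_Y=F_{Y+t}$. As usual, $F\le_{\rm st}G$ means $\VaR_u(F)\le\VaR_u(G)$ for all $u$, and $F\le_{\rm icx}G$ means $\ES_u(F)\le\ES_u(G)$ for all $u$. These are the stochastic order and the increasing convex order. Both are preserved under mixing with a common distribution.

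\begin{defn}
A \emph{monetary risk measure} is a map $\rho\colon\F_c\to\R$ which is increasing for $\le_{\rm st}$ and satisfies $\rho(\tau_tF)=\rho(F)+t$ and $\rho(\delta_0)=0$. It is \emph{convex} or \emph{positively homogeneous} if $Y\mapsto\rho(F_Y)$ has this property on $L^\infty$ over a standard atomless probability space, and \emph{coherent} if it has both. It is \emph{continuous} if $\rho(F^n)\to\rho(F)$ whenever $F^n\to F$ weakly with supports in a common compact set.
\end{defn}

We use two known facts about a convex risk measure $\rho$.
\begin{enumerate}[(F1)]
\item It is increasing for $\le_{\rm icx}$. In particular, $\rho(F)$ is at least the mean of $F$ (B\"auerle and M\"uller, 2006; Jouini et al., 2006).
\item It is continuous if $\rho((1-t)\delta_0+t\delta_M)\to0$ as $t\downarrow0$ for every $M>0$ (Delbaen et al., 2016, Proposition 2.5 of the arXiv version).
\end{enumerate}

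Throughout, fix $k\ge1$ and $0=\alpha_0<\alpha_1<\dots<\alpha_{k+1}=1$, and put $p_j=\alpha_{j+1}-\alpha_j$. The \emph{$j$th block} $F_j$ of $F$ is the law of $\VaR_U(F)$ for $U$ uniform on $(\alpha_j,\alpha_{j+1})$. Thus $F=\sum_{j=0}^kp_jF_j$. Given functions $\ell_0,\dots,\ell_k$, we write
\begin{equation}\label{eq:Lambda}
\Lambda(F,r)=\sum_{j=0}^kp_j\int\ell_j(y-r)\dd F_j(y).
\end{equation}

\begin{defn}\label{defn:block}
A monetary risk measure $\rho$ is a \emph{generalised block shortfall} if there are increasing functions $\ell_0,\dots,\ell_k\colon\R\to[-\infty,\infty]$ such that, for all $F\in\F_c$ and $r\ne\rho(F)$, the value $\Lambda(F,r)\in[-\infty,\infty]$ is well defined and
\begin{equation}\label{eq:sign}
\Lambda(F,r)>0\ \text{ if } r<\rho(F),\qquad \Lambda(F,r)<0\ \text{ if } r>\rho(F).
\end{equation}
It is a \emph{block shortfall} if the $\ell_j$ can be chosen real-valued.
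\end{defn}

Linear functions $\ell_j$ give the mean, ES, RVaR and their mixtures, while $\ell_0=\dots=\ell_k$ gives a classical shortfall. Every block shortfall is continuous. Indeed, if $F^n\to F$ as above, the quantile functions converge almost everywhere. By Fatou's lemma, all limit points of $\Lambda(F^n,r)$ lie between $\Lambda(F,r+\eps)$ and $\Lambda(F,r-\eps)$ for every $\eps>0$.

\subsection{Elicitability and scoring functions}

Let $\F^*$ consist of those $F\in\F_c$ for which $q_{\alpha_1}(F),\dots,q_{\alpha_k}(F)$ are singletons. We study
\[
T=(\VaR_{\alpha_1},\dots,\VaR_{\alpha_k},\rho)\colon\F^*\to\R^{k+1}
\]
and write forecasts as $(x,r)\in\R^k\times\R$. A bar denotes integration in the last argument, as in $\bar S(x,r,F)=\int S(x,r,y)\dd F(y)$.

\begin{defn}
Let $T(\F^*)\subseteq\mathsf A\subseteq\R^{k+1}$. A function $S\colon\mathsf A\times\R\to\R$ is \emph{strictly consistent} for $T$ if, for each $F\in\F^*$, the expected score $\bar S(\cdot,F)$ exists, is finite and has the unique minimiser $T(F)$. We call $T$ \emph{elicitable} if there is such a function. We say that $T$ has \emph{CxLS} if its level sets in $\F^*$ are convex.
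\end{defn}

For $x\in\R^k$ let $\F_x=\{F\in\F_c\,|\,x_j\in q_{\alpha_j}(F),\ j=1,\dots,k\}$. This set is convex. A mixture of elements of $\F_x$ which gives positive weight to an element of $\F_x\cap\F^*$ belongs to $\F^*$. In particular, elicitability implies CxLS by the usual argument.

For a locally bounded measurable function $g$ define
\[
K_\alpha^g(z,y)=(1-\alpha)g(z)+\one\{y>z\}\big(g(y)-g(z)\big).
\]
This is linear in $g$. Since $\VaR_u(F)=z$ for $\alpha<u<F(z)$ when $z\in q_\alpha(F)$, we have
\begin{equation}\label{eq:K}
\bar K_\alpha^g(z,F)=\int_\alpha^1g(\VaR_u(F))\dd u\qquad\text{for } z\in q_\alpha(F).
\end{equation}
Hence $F\mapsto F_j$ is affine on $\F_x$. If $g$ is strictly increasing, $K_\alpha^g$ is a standard quantile score, and the set of minimisers of $\bar K^g_\alpha(\cdot,F)$ is $q_\alpha(F)$ (Gneiting, 2011).

\section{Elicitability and identifiability results}\label{sec:results}

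We begin with an identification function. By \eqref{eq:K}, it exhibits $\Lambda(F,r)$ as an expectation plus differences of minimal expected quantile scores.

\begin{prop}\label{prop:ident}
Let $\rho$ be a block shortfall. Put $d_{j,r}(y)=\ell_j(y-r)-\ell_{j-1}(y-r)$ and
\[
V(x,r,y)=\ell_0(y-r)+\sum_{j=1}^kK_{\alpha_j}^{d_{j,r}}(x_j,y).
\]
Then $\bar V(x,r,F)=\Lambda(F,r)$ for $F\in\F_x$. If the $\ell_j$ are continuous and $F\in\F^*$ is atomless, then $T(F)$ is the unique solution of $F(x_1)=\alpha_1,\dots,F(x_k)=\alpha_k$, $\bar V(x,r,F)=0$.
\end{prop}

\begin{proof}
Apply \eqref{eq:K} and telescope the sum. The second claim follows from \eqref{eq:sign} and the continuity of $\Lambda(F,\cdot)$.
\end{proof}

\begin{thm}\label{thm:suff}
Let $\rho$ be a block shortfall. Let $w\colon\R\to(0,\infty)$ be locally integrable, and let $g_1,\dots,g_k\colon\R\to\R$ be such that
\begin{equation}\label{eq:G}
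G_{j,r}(y)=g_j(y)-\int_0^rw(s)\,d_{j,s}(y)\dd s
\end{equation}
is strictly increasing in $y$ for all $j$ and $r$. Then
\begin{equation}\label{eq:S}
S(x,r,y)=\sum_{j=1}^kK_{\alpha_j}^{g_j}(x_j,y)-\int_0^rw(s)V(x,s,y)\dd s
\end{equation}
satisfies $\argmin\bar S(\cdot,F)=q_{\alpha_1}(F)\times\dots\times q_{\alpha_k}(F)\times\{\rho(F)\}$ for all $F\in\F_c$. Such functions $w,g_1,\dots,g_k$ always exist. In particular, $T$ is elicitable.
\end{thm}

\begin{proof}
By linearity,
\[
S(x,r,y)=\sum_{j=1}^kK_{\alpha_j}^{G_{j,r}}(x_j,y)-\int_0^rw(s)\ell_0(y-s)\dd s.
\]
So, for each fixed $r$, the minimisers in $x$ are exactly the points with $F\in\F_x$. At such a point, \eqref{eq:K} and Proposition~\ref{prop:ident} show that $\bar S(x,r,F)$ equals $-\int_0^rw(s)\Lambda(F,s)\dd s$ plus a term depending only on $F$. By \eqref{eq:sign} this is uniquely minimised at $r=\rho(F)$.

For the existence, put $\ell=\ell_0+\dots+\ell_k$ and
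\[
w(s)=\frac{e^{-|s|}}{1+\sup_{|z|\le2|s|}|\ell(z)|},\qquad g_j(y)=y+\int_\R w(s)\ell(y-s)\dd s.
\]
The integral converges because $|y-s|\le2|s|$ for $|s|\ge|y|$. The functions $\ell$ and $\ell\pm(\ell_j-\ell_{j-1})$ are increasing, so $G_{j,r}(y)-y$ is increasing in $y$.
\end{proof}

\begin{rem}
For RVaR one has $k=2$, $\ell_0=\ell_2=0$ and $\ell_1(y)=y$. Then \eqref{eq:G} can be satisfied only if $w$ is integrable. This is the boundedness condition found by Fissler and Ziegel (2021).
\end{rem}

For the converse, let $\rho$ be any monetary risk measure and let $C=\{x\in\R^k\,|\,x_1<\dots<x_k\}$. For $x\in C$ put $I_j(x)=(x_j,x_{j+1})$, where $x_0=-\infty$ and $x_{k+1}=\infty$. Let $\G_x\subset\F_x$ be the convex set of finitely supported $F$ such that $F_j$ is concentrated on $I_j(x)$ for each $j$. The support of such an $F$ has a gap at every $x_j$, so $\tau_tF\in\G_{x'}$ for all $(t,x')$ close to $(0,x)$. Define
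\[
D=\{x\in C\,|\,\rho\text{ takes both a positive and a negative value on }\G_x\},\qquad J_j=\bigcup_{x\in D}I_j(x).
\]
Small shifts show that
\begin{equation}\label{eq:zero}
F\in\G_x\ \text{ and }\ \rho(F)=0\quad\Longrightarrow\quad x\in D.
\end{equation}
By Lemma~\ref{lem:top}, $D$ is open and contractible. Hence each $J_j$ is an open interval, and so is the projection $P_j$ of $D$ on the $j$th coordinate. Moreover, $P_j\subseteq J_{j-1}\cap J_j$ and $\sup P_j=\sup J_{j-1}$.

\begin{thm}\label{thm:cxls}
Let $\rho$ be a continuous monetary risk measure. Then $T$ has CxLS if and only if $\rho$ is a generalised block shortfall. In this case there are increasing functions $\ell_j\colon J_j\to\R$ such that
\begin{equation}\label{eq:local}
\rho(F)\le0\iff\Lambda(F,0)\le0\qquad\text{for all } x\in D,\ F\in\G_x,
\end{equation}
and \eqref{eq:sign} holds for every choice of increasing extensions $\ell_j\colon\R\to[-\infty,\infty]$.
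\end{thm}

\begin{proof}
Let $\rho$ be a generalised block shortfall and $T(F)=T(G)=(x,r)$. Since blocks are affine on $\F_x$, the value of $\Lambda(\cdot,s)$ at a mixture of $F$ and $G$ has the sign of $r-s$ for all $s\ne r$. So the mixture has risk $r$, and $T$ has CxLS. Conversely, suppose that $T$ has CxLS.

\emph{Step 1: Separation for fixed quantiles.}
Let $F,F'\in\G_x$, $G\in\F_x\cap\F^*$ and $\eps\in(0,1)$. The segment from $(1-\eps)F+\eps G$ to $(1-\eps)F'+\eps G$ lies in $\F_x\cap\F^*$. Along it, $\rho$ is continuous and its level sets are intervals, so it is monotone. Letting $\eps\downarrow0$ shows that $\rho$ is monotone on every segment in $\G_x$. For $x\in D$, Lemma~\ref{lem:sep} now gives an affine function $\lambda_x$ on $\G_x$, unique up to a positive factor, with $\{\lambda_x\le0\}=\{\rho\le0\}$. It is negative wherever $\rho$ is.

\emph{Step 2: Matching the factors.}
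Cover $D$ by open boxes $N\subseteq D$, each so small that there are $F_N^\pm\in\bigcap_{x\in N}\G_x$ with $\rho(F_N^-)<0<\rho(F_N^+)$. For $x\in N$ let $\lambda^N_x$ be the multiple of $\lambda_x$ with value $1$ at $F^+_N$. The uniqueness in Lemma~\ref{lem:sep}, applied to $\G_x\cap\G_{x'}$, gives
\begin{equation}\label{eq:match}
\lambda_x^N=\lambda_{x'}^N\quad\text{on }\G_x\cap\G_{x'},\qquad x,x'\in N.
\end{equation}
For $x\in N\cap N'$ we have $\lambda_x^N=c_{NN'}\lambda_x^{N'}$ with $c_{NN'}=\lambda^N_x(F^+_{N'})>0$. By \eqref{eq:match} this factor does not depend on $x\in N\cap N'$. The constants $c_{NN'}$ form a multiplicative cocycle. As $D$ is simply connected, $c_{NN'}=c_N/c_{N'}$ for suitable constants $c_N>0$. We may therefore normalise $\lambda_x=\lambda^N_x/c_N$, independently of $N$. Lemma~\ref{lem:glue} then yields functions $\ell_j\colon J_j\to\R$ with $\lambda_x=\Lambda(\cdot,0)$ on $\G_x$ for all $x\in D$. This proves \eqref{eq:local}.

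\emph{Step 3: Monotonicity.}
Let $x\in D$ and $G,G'\in\G_x$ with $G\le_{\rm st}G'$. Since $\Lambda(\cdot,0)$ takes both signs on $\G_x$, for small $\eps>0$ there is $F\in\G_x$ with $\Lambda((1-\eps)F+\eps G',0)=0$. Then
\[
\rho((1-\eps)F+\eps G)\le\rho((1-\eps)F+\eps G')\le0,
\]
and \eqref{eq:local} gives $\Lambda(G,0)\le\Lambda(G',0)$. Varying a single block shows that $\ell_j$ is increasing on each $I_j(x)$, and hence on $J_j$.

\emph{Step 4: General distributions.}
Fix increasing extensions. Let $F\in\F_c$ and $r<\rho(F)$, and choose $\eta>0$ with $(k+1)\eta<\rho(F)-r$. Round $\VaR_u(F)$ down to $\eta\mathbb Z$ and subtract $(k-j)\eta$ for $u\in(\alpha_j,\alpha_{j+1}]$. This defines a finitely supported $G\le_{\rm st}F$ with gaps between its blocks and with $\rho(G)>r$. The distribution $G^0=\tau_{-\rho(G)}G$ lies in some $\G_x$, and $x\in D$ by \eqref{eq:zero}. For small $t>0$ we have $\tau_tG^0\in\G_x$ and $\tau_tG^0\le_{\rm st}\tau_{-r}F$. Hence the integrands in $\Lambda(F,r)$ are bounded below, and
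\[
\Lambda(F,r)\ge\Lambda(\tau_tG^0,0)>0 .
\]
For $r>\rho(F)$, approximate from above and use that $\lambda_x$ is negative wherever $\rho$ is.
\end{proof}

\begin{rem}\label{rem:unique}
Suppose that functions $\tilde\ell_j\colon J_j\to\R$ also satisfy \eqref{eq:local}. By Lemma~\ref{lem:sep}, $\tilde\Lambda(\cdot,0)=c(x)\Lambda(\cdot,0)$ on $\G_x$ with $c(x)>0$. The factor is locally constant, hence constant on $D$. It follows that $\tilde\ell_j-c\ell_j$ is constant on $J_j$.
\end{rem}

Infinite values are needed only if some $\ell_j$ diverges at a finite endpoint of $J_j$. We now show that a strictly consistent score rules this out. Step~2 of the proof is a version of Osband's principle without derivatives; compare Osband (1985) and Steinwart et al.\ (2014).

\begin{thm}\label{thm:nec}
Let $\rho$ be a continuous monetary risk measure such that $T$ is elicitable. Then each function $\ell_j$ in Theorem~\ref{thm:cxls} is bounded on bounded subsets of $J_j$. Consequently, $\rho$ is a block shortfall.
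\end{thm}

\begin{proof}
Let $S$ be strictly consistent. Every $F\in\F_c$ is a component of a mixture in $\F^*$, so $\bar S(\cdot,F)$ is finite on $\mathsf A$. Let $H(F)$ be its infimum. This is a concave function of $F$.

Put $W=\{(x,r)\,|\,x-r\in D\}$, where $r$ is subtracted from each coordinate. For $(x,r)\in W$ the closure of $I_j(x-r)$ lies in $J_j$. So $\Lambda(\cdot,r)$ is real-valued and affine on $\F_x$, and by \eqref{eq:sign} its zeros have risk $r$. If $F\in\F_x$ is atomless, then $\Lambda(F,\cdot)$ is continuous near $r$.

For $(x,r)\in W$, take elements of $\G_x$ with risks on either side of $r$ and spread their atoms over short intervals. In this way we cover $W$ by countably many bounded open boxes $N\times R$, $N=N_1\times\dots\times N_k$, with closures in $W$. Each comes with atomless distributions $F^\pm\in\bigcap_{x\in N}\F_x$ such that $\rho(F^-)<\inf R$ and $\sup R<\rho(F^+)$.

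\emph{Step 1: Optimal forecasts.}
Let $(x,r)\in N\times R$. Mixing $F^+$ and $F^-$ with a small amount of an atomless element of $\F_x\cap\F^*$ gives an atomless $G\in\F_x\cap\F^*$ with $\Lambda(G,r)=0$. In particular, $(x,r)=T(G)\in\mathsf A$. If $F\in\F_x$ and $\Lambda(F,r)=0$, then $T((1-\eps)F+\eps G)=(x,r)$ for all $\eps\in(0,1)$. Letting $\eps\downarrow0$ yields
\begin{equation}\label{eq:opt}
\bar S(x,r,F)=H(F)\qquad\text{if } F\in\F_x \text{ and }\Lambda(F,r)=0.
\end{equation}

\emph{Step 2: Dependence on $r$.}
Fix a box and $x\in N$, and write $\phi_F(s)=\bar S(x,s,F)$. Let $F\in\F_x$ be atomless with $\Lambda(F,\cdot)<0$ on $R$, and put $h_F=\Lambda(F,\cdot)/\Lambda(F^+,\cdot)$. The mixture $(F-h_F(s)F^+)/(1-h_F(s))$ is a zero of $\Lambda(\cdot,s)$. Applying \eqref{eq:opt} at $s$ and at $s'$ gives
\[
h_F(s)\big(\phi_{F^+}(s')-\phi_{F^+}(s)\big)\le\phi_F(s')-\phi_F(s)\le h_F(s')\big(\phi_{F^+}(s')-\phi_{F^+}(s)\big).
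\]
The function $h_{F^-}$ is continuous and decreasing. It is injective because the mixture associated with $s$ has risk $s$. Therefore $\phi_{F^+}$ is decreasing, and $\mu=-\df\phi_{F^+}/\Lambda(F^+,\cdot)$ is a positive measure on $R$. Summing the inequalities over fine partitions, we obtain
\begin{equation}\label{eq:osband}
\bar S(x,r,F)-\bar S(x,r',F)=\int_{(r,r')}\Lambda(F,s)\,\mu(\df s)
\end{equation}
for continuity points $r<r'$ of $\phi_{F^+}$. Both sides are affine in $F$, so mixing with $F^-$ extends \eqref{eq:osband} to all atomless $F\in\F_x$.

On the segment from $F^-$ to $F^+$, the function $\bar S(x,s,\cdot)$ is a supporting line of $H$ at the mixture associated with $s$. These mixtures fill an open subsegment, and $H$ is differentiable at all but countably many of them. Thus, outside a countable set of values $s$, the numbers $\bar S(x,s,F^\pm)$ do not depend on $x\in N$. It follows that $\mu$ and the continuity points of $\phi_{F^+}$ do not depend on $x\in N$. Let $E$ be the countable set of all these exceptional values and discontinuity points, over all boxes.

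If two boxes meet, \eqref{eq:osband} shows that their measures agree on the common values of $s$. Since $D+s$ is connected, any two boxes meeting the level $s$ are linked by a finite chain of such boxes, so their measures agree near $s$. We obtain a single locally finite measure $\mu$ on $\R$. For the distribution $G$ of Step~1, the left side of \eqref{eq:osband} is negative by strict consistency. Hence $\mu$ charges every open interval.

\emph{Step 3: Dependence on $x$.}
Fix $r\notin E$ and a box with $r\in R$. Let $x,x'\in N$ and $F\in\G_x\cap\G_{x'}$. Some mixture of $F$, $F^+$ and $F^-$ with positive weight on $F$ is a zero of $\Lambda(\cdot,r)$. The affine functions $\bar S(x,r,\cdot)$ and $\bar S(x',r,\cdot)$ agree at this mixture by \eqref{eq:opt}, and they agree at $F^\pm$. So they agree at $F$. Lemma~\ref{lem:glue}, for the set $D+r$, provides functions $m_{i,r}$ on $J_i+r$ such that, for all $x\in D+r$,
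\[
S(x,r,y)=m_{i,r}(y)+c_i(x)\quad\text{for } y\in I_i(x),\qquad\sum_{i=0}^kp_ic_i(x)=0 .
\]

Fix $j\in\{1,\dots,k\}$ and put $f_r=m_{j,r}-m_{j-1,r}$. We claim that $f_r$ is increasing on $P_j+r$. Let $x\in N$ and $y\in N_j$ with $y>x_j$. Choose $x'\in N$ which differs from $x$ only in that $x_j'>y$. Let $F^y\in\F_{x'}$ arise from $F^+$ by replacing block $j-1$ with $\delta_y$. Apply \eqref{eq:opt} at $(x',r)$ to a suitable mixture of $F^y$, $F^+$ and $F^-$. This gives
\[
0\le\bar S(x,r,F^y)-\bar S(x',r,F^y)=p_{j-1}\big(f_r(y)+c_j(x)-c_{j-1}(x)\big).
\]
For $y\in N_j$ with $y<x_j$, replace block $j$ instead to get $f_r(y)\le c_{j-1}(x)-c_j(x)$. As $x_j$ can be placed between any two points of $N_j$, the claim follows.

Let $\nu_r\ge0$ be the Stieltjes measure of $f_r$. Varying block $i$ in \eqref{eq:osband} shows that
\[
m_{i,r}(y)-m_{i,r'}(y)-\int_{(r,r')}\ell_i(y-s)\,\mu(\df s)
\]
is almost everywhere constant on $I_i(x)$, for $x\in N$ and $r<r'$ in $R\setminus E$. Taking $i=j-1$ and $i=j$, we obtain
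\begin{equation}\label{eq:nu}
\nu_r(A)=\nu_{r'}(A)+\int_{(r,r')}(\df\ell_j-\df\ell_{j-1})(A-s)\,\mu(\df s)
\end{equation}
for Borel sets $A$ with compact closure in $N_j$. By covering $[r,r']$ with finitely many boxes and adding, \eqref{eq:nu} extends to all $r<r'$ outside $E$ and all $A$ with compact closure in $(P_j+r)\cap(P_j+r')$.

\emph{Step 4: No divergence.}
Suppose that some $\ell_i$ tends to $\infty$ at a finite right endpoint $d$ of $J_i$. Then $i<k$. Let $j-1$ be the largest such index for this $d$. There is $\eta>0$ with $[d-\eta,d)\subset P_j$, and by maximality $\df\ell_j([d-\eta,d))<\infty$. Choose $a<b<c$ outside $E$ with $c-a<\eta$, and a partition $a=r_0<\dots<r_n=b$ outside $E$.

Apply \eqref{eq:nu} with $r=r_i$ and $r'=c$ to compact intervals increasing to $[d+r_{i-1},d+r_i)$. Use $\nu_{r_i}\ge0$ and sum over $i$. Writing $\underline s$ for the largest partition point strictly below $s$, we find
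\[
\int_{(a,b)}\df\ell_{j-1}\big([d+a-s,\,d+\underline s-s)\big)\,\mu(\df s)
\le\nu_c\big([d+a,d+b]\big)+\mu\big((a,c)\big)\,\df\ell_j\big([d-\eta,d)\big).
\]
The right side is finite and does not depend on the partition. Along refining partitions with mesh tending to zero, the integrand on the left increases to $\infty$ for every $s\in(a,b)$. This contradicts $\mu((a,b))>0$.

Left endpoints are handled by the reflection $y\mapsto-y$, which replaces $\alpha_j$ by $1-\alpha_{k+1-j}$ and $\ell_j$ by $-\ell_{k-j}(-\,\cdot)$. Hence all $\ell_j$ have real-valued increasing extensions.
\end{proof}

Theorems~\ref{thm:suff} and \ref{thm:nec} together give the characterisation.

\begin{cor}\label{cor:char}
A continuous monetary risk measure is jointly elicitable with $\VaR_{\alpha_1},\dots,\VaR_{\alpha_k}$ if and only if it is a block shortfall.
\end{cor}

The CxLS property is known to be insufficient for the elicitability of vectors in general (see, e.g., Fissler and Hoga, 2024). It is insufficient even in the present setting.

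\begin{exmp}
Let $k=1$, $\alpha_1=1/2$ and $\ell_1(y)=y-1$. Let $\ell_0(y)=1/(1-y)$ for $y<1$ and $\ell_0(y)=\infty$ otherwise. Then $\Lambda(F,r)$ is positive for $r\le\ES_{1/2}(F)-1$. For larger $r$ it is finite, continuous and strictly decreasing from a positive limit to $-\infty$. Its zero $\rho(F)$ defines a monetary risk measure, which is continuous by bounded convergence. Two-point distributions show that $D=J_0=(-\infty,1)$. So $(\VaR_{1/2},\rho)$ has CxLS by Theorem~\ref{thm:cxls}, but it is not elicitable by Remark~\ref{rem:unique} and Theorem~\ref{thm:nec}.
\end{exmp}

\section{Convexity and homogeneity}\label{sec:convex}

For convex risk measures, continuity need not be assumed.

\begin{prop}\label{prop:cont}
If $\rho$ is convex and $T$ is elicitable, then $\rho$ is continuous.
\end{prop}

\begin{proof}
Otherwise (F2) gives $M>0$ with $m=\inf_{t>0}\rho((1-t)\delta_0+t\delta_M)>0$. Fix $z\in(0,m)$ and $\eps=(1-\alpha_k)/3$. For $(s,t)\in[0,\eps]^2$ put
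\[
F^{s,t}=(1-s-t)\delta_0+s\delta_z+t\delta_M,\qquad f(s,t)=\rho(F^{s,t}).
\]
These distributions lie in $\F^*$, and all their $\alpha_j$-quantiles vanish. The function $f$ is increasing in both arguments, and $f(s,0)\le z<m\le f(s,t)$ for $t>0$.

If $t,t'\ge t_0>0$, the quantile functions of $F^{s,t}$ and $F^{s',t'}$ agree on $(1-t_0,1)$, and their $L^1$-distance is at most $\eta=M(|s-s'|+|t-t'|)$. Hence $F^{s',t'}\le_{\rm icx}\tau_{\eta/t_0}F^{s,t}$. By (F1), $f$ is continuous on $\{t>0\}$.

The minimal expected score $H(s,t)$ is finite, concave and upper semicontinuous on the square, hence continuous (Rockafellar, 1970, Theorem 10.2). By strict consistency, a non-empty level set $\{f=r\}$ is the set on which $H$ equals the affine function $(s,t)\mapsto\bar S(0,r,F^{s,t})$. So it is compact and convex, and $H$ is affine on it.

Fix $t>0$ and $r=f(0,t)$. The set $\{f=r\}$ misses the bottom edge, and hence a strip $[0,\eps]\times[0,t_0]$ with $0<t_0<t$. Continuity and $f(0,t_0)\le r$ give $f(\eps,t_0)<r\le f(\eps,t)$. Thus $f(\eps,t')=r$ for some $t'\in(t_0,t]$, and $H$ is affine on the segment from $(0,t)$ to $(\eps,t')$. Letting $t\downarrow0$ shows that $H$ is affine on the bottom edge. The forecast which is optimal at the midpoint of this edge is then optimal on the whole edge. This contradicts $f(0,0)=0<\eps z\le f(\eps,0)$.
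\end{proof}

\begin{thm}\label{thm:convex}
For a convex risk measure $\rho$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $T$ is elicitable.
\item $\rho$ is continuous and $T$ has CxLS.
\item $\rho$ is a block shortfall for increasing convex functions $\ell_j$ such that $\ell_j(0)=0$, $\ell_k(-1)<0$, and $\ell_j-\ell_{j-1}$ is increasing for $j=1,\dots,k$.
\end{enumerate}
Moreover, any functions as in {\rm(iii)} define a convex risk measure.
\end{thm}

\begin{proof}
Proposition~\ref{prop:cont} shows that (i) implies (ii), and Theorem~\ref{thm:suff} shows that (iii) implies (i).

Assume (ii) and take $\ell_j\colon J_j\to\R$ from Theorem~\ref{thm:cxls}. As $\rho$ dominates the mean, it takes positive values on every $\G_x$. So $D$ is the lower set $D_-$ in the proof of Lemma~\ref{lem:top}. Consequently $J_k=\R$, and $J_{j-1}=P_j\subseteq J_j$ is unbounded below for each $j\ge1$.

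By (F1), Step~3 in the proof of Theorem~\ref{thm:cxls} also applies to $\le_{\rm icx}$. That is, mean-preserving spreads within $\G_x$, $x\in D$, increase $\Lambda(\cdot,0)$. Spreads inside block $j$ show that $\ell_j$ is convex on each $I_j(x)$, and hence on $J_j$. Next take $y\in I_{j-1}(x)$, $y'\in I_j(x)$ and a small $h>0$. Moving equal masses from $y$ to $y-h$ and from $y'$ to $y'+h$ gives
\[
\ell_{j-1}(y)-\ell_{j-1}(y-h)\le\ell_j(y'+h)-\ell_j(y').
\]
Divide by $h$, let $h\downarrow0$, and then let $y,y'\to x_j$. We obtain $\ell_{j-1}'\le\ell_j'$ almost everywhere on $J_{j-1}$. In particular, all slopes are bounded by that of $\ell_k$, which is locally bounded on $\R$.

Extend each $\ell_j$ linearly beyond $\sup J_j$ with its limiting slope. This preserves convexity and the ordering of the slopes. Now \eqref{eq:sign} and continuity give $\sum_jp_j\ell_j(0)=\Lambda(\delta_0,0)=0$, so we may subtract $\ell_j(0)$ from $\ell_j$. Finally, $\Lambda(\delta_0,1)<0$ and $\ell_k(-1)\le\ell_j(-1)$ for all $j$, whence $\ell_k(-1)<0$. This proves (iii).

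Conversely, let the $\ell_j$ be as in (iii). Then
\[
\Lambda(F_Y,r)=\max\sum_{j=0}^k\E\big[\ell_j(Y-r)\one_{A_j}\big],
\]
where the maximum runs over partitions with $\mathbb P(A_j)=p_j$. Indeed, the sum equals $\E[\ell_0(Y-r)]+\sum_{j\ge1}\E[d_{j,r}(Y)\one_{A_j\cup\dots\cup A_k}]$, and all terms are maximal when the sets are ordered according to $Y$. Thus $\Lambda(F_Y,r)$ is jointly convex in $(Y,r)$. It is decreasing in $r$ and takes both signs because $\ell_k(-1)<0$. So it has exactly one zero, which defines a monetary risk measure. Its acceptance set $\{Y\,|\,\Lambda(F_Y,0)\le0\}$ is convex, so this risk measure is convex.
\end{proof}

The essential supremum shows that continuity cannot be omitted in (ii). We turn to coherent risk measures, writing $y^\pm=\max(\pm y,0)$.

\begin{cor}\label{cor:coherent}
The coherent risk measures which are jointly elicitable with $\VaR_{\alpha_1},\dots,\VaR_{\alpha_k}$ are exactly those for which $\rho(F)$ is the unique solution $r$ of
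\begin{equation}\label{eq:coherent}
\sum_{j=0}^ka_j\int_{\alpha_j}^{\alpha_{j+1}}\big(\VaR_u(F)-r\big)^+\dd u=\sum_{j=0}^kb_j\int_{\alpha_j}^{\alpha_{j+1}}\big(\VaR_u(F)-r\big)^-\dd u
\end{equation}
for constants with $a_0\le\dots\le a_k$, $b_0\le\dots\le b_k$, $0\le b_j\le a_j$ and $b_k>0$.
\end{cor}

\begin{proof}
For such constants the functions $y\mapsto a_jy^+-b_jy^-$ satisfy Theorem~\ref{thm:convex}(iii), and \eqref{eq:coherent} is positively homogeneous. Conversely, let $\rho$ be coherent and take $\ell_j$ from Theorem~\ref{thm:convex}(iii). The one-sided derivatives $a_j=\ell_j'(0+)$ and $b_j=\ell_j'(0-)$ satisfy the stated inequalities. By homogeneity, $t^{-1}\Lambda(F_{tY},t\rho(F_Y))=0$ for all $t>0$. Letting $t\downarrow0$ shows that $\rho(F_Y)$ solves \eqref{eq:coherent}.
\end{proof}

Homogeneity alone also leaves only finitely many parameters. The resulting family contains RVaR.

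\begin{prop}\label{prop:hom}
Let $\rho$ be a continuous, positively homogeneous monetary risk measure. Then $T$ is elicitable if and only if $\rho$ is a block shortfall with
\[
\ell_j(y)=a_j(y^+)^\gamma-b_j(y^-)^\gamma,\qquad j=0,\dots,k,
\]
for some $\gamma>0$ and $a_j,b_j\ge0$.
\end{prop}

\begin{proof}
Only necessity requires proof. The sets $D$ and $J_j$ are cones, and the functions $\ell_j(t\,\cdot)$ satisfy \eqref{eq:local} for each $t>0$. By Remark~\ref{rem:unique},
\[
\Lambda(F_{tY},0)=c(t)\Lambda(F_Y,0)\qquad\text{for } x\in D,\ F_Y\in\G_x,
\]
and $\ell_j(t\,\cdot)-c(t)\ell_j$ is constant on $J_j$. The function $c$ is positive, measurable and multiplicative, so $c(t)=t^\gamma$ for some $\gamma\in\R$. Hence $\df\ell_j$ is a multiple of $|y|^{\gamma-1}\df y$ on each half-line contained in $J_j$, and it has no atom at $0$ unless $\gamma=0$.

Suppose that $\gamma\le0$. By Theorem~\ref{thm:nec}, $\ell_j$ is bounded near $0$, so it is constant on each of these half-lines. Take $x\in D$ and two elements of $\G_x$ with risks of opposite signs, shifted slightly so that they have no atom at $0$. Some mixture $F$ of them has $\rho(F)=0$. Then $\Lambda(F,r)$ is constant for small $|r|$, contradicting \eqref{eq:sign}.

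Thus $\gamma>0$ and $\ell_j(y)=e_j+a_j(y^+)^\gamma-b_j(y^-)^\gamma$ on $J_j$, where undetermined coefficients are set to zero. The scaling relation forces $\sum_jp_je_j=0$, so the constants $e_j$ can be dropped. Use the same formula as the extension to $\R$ in Theorem~\ref{thm:cxls}.
\end{proof}

\section{Implications for backtesting}\label{sec:discussion}

With a single VaR level, \eqref{eq:coherent} involves four constants up to a common factor. The previously known examples are special cases:
\begin{itemize}
\item $a_0=a_1$ and $b_0=b_1$ gives the coherent expectiles;
\item $a_0=b_0$ and $a_1=b_1$ gives the mixtures of the mean and ES;
\item $a_0=b_0=0$ gives the coherent tail expectiles of Fissler et al.\ (2024).
\end{itemize}
Every member of the family can be used in comparative backtests and in $M$-estimation through the scores \eqref{eq:S}, and no other coherent risk measure can be elicited together with this VaR.

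Corollary~\ref{cor:coherent} also gives a quick way to exclude a risk measure. For $t<p_k$, equation \eqref{eq:coherent} yields
\[
\rho\big((1-t)\delta_0+t\delta_1\big)=\frac{a_kt}{\sum_jp_jb_j+(a_k-b_k)t},
\]
which is linear-fractional in $t$. For the mean plus $c$ times the upper semideviation of order $s\ge1$, $c\in(0,1]$, the corresponding value is $t+c(1-t)t^{1/s}$. For the proportional hazard transform it is $t^\theta$ with $\theta\in(0,1)$. Hence neither of these coherent risk measures is jointly elicitable with any finite collection of VaRs.

Our necessity results concern the class $\F^*$ and therefore apply to every larger class. They do not cover risk measures which are neither convex nor continuous, such as mixtures of VaR and ES; some of these are treated by Wang and Wei (2020). Nor do they cover auxiliary forecasts other than quantiles, for which the characterisation problem remains open.

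\appendix
\section{Appendix}

The first lemma is a form of the separation argument in Weber (2006) and Delbaen et al.\ (2016).

\begin{lem}\label{lem:sep}
Let $\mathcal K\subseteq\F_c$ be convex. Let $\rho$ be continuous, be monotone on every segment in $\mathcal K$, and take both signs on $\mathcal K$. Then there is an affine function $\lambda$ on $\mathcal K$, unique up to a positive factor, with $\{\lambda\le0\}=\{\rho\le0\}$. It is negative wherever $\rho$ is.
\end{lem}

\begin{proof}
Fix $F^\pm\in\mathcal K$ with $\rho(F^-)<0<\rho(F^+)$, and a polytope $Q\subseteq\mathcal K$ containing both. The sets $\{\rho\le0\}$ and $\{\rho>0\}$ partition $Q$ into convex sets with non-empty relative interiors. Choose a non-constant affine function $\lambda$ on $Q$ which is non-positive on the first set and non-negative on the second. It takes both signs, so each of its zeros is a limit of points with $\lambda<0$ and of points with $\lambda>0$. By continuity, $\rho$ vanishes at these zeros. This gives the stated sign relations on $Q$.

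The hyperplane $\{\lambda=0\}$ meets the relative interior of $Q$. So $\lambda$ is determined on $Q$ by the set $\{\lambda\le0\}$ and the normalisation $\lambda(F^+)=1$. The functions obtained for different polytopes are therefore compatible.
\end{proof}

\begin{lem}\label{lem:top}
For every monetary risk measure, $D$ is non-empty, open and contractible. If $B\subseteq C$ is convex and closed under componentwise minima and maxima, then $B\cap D$ is connected.
\end{lem}

\begin{proof}
Let $D_-$ and $D_+$ be the sets of $x\in C$ for which $\rho$ takes a negative, respectively a positive, value on $\G_x$. They are open, $D=D_-\cap D_+$, and they cover $C$ by \eqref{eq:zero}. If $x'\le x$ in $C$ and $F\in\G_x$, there is $F'\in\G_{x'}$ with $F'\le_{\rm st}F$: take as block $j$ a point mass in $I_j(x')$ below the support of $F_j$. So $D_-$ is a lower set in $C$. Likewise, $D_+$ is an upper set.

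Let $\theta(x)$ be the risk of the distribution whose blocks are the point masses at $x_1-1$, at the midpoints of $I_1(x),\dots,I_{k-1}(x)$, and at $x_k+1$. Then $\theta$ is continuous, and $x-\theta(x)\in D$ for all $x\in C$ by \eqref{eq:zero}. For $x\in D$ and $t\in[0,1]$, the point $x-t\theta(x)$ lies between two points of $D$ in the componentwise order, so it belongs to $D$. Thus the identity on $D$ is homotopic to a map which factors through the convex set $C$, and $D$ is contractible.

Let $x,x'\in B\cap D$. For $t\in[0,1]$, let $\pi_t\colon[-1,1]\to B$ run linearly from $x\wedge x'$ to $\pi_t(0)=(1-t)x+tx'$, and then linearly to $x\vee x'$. This path is increasing, starts in $D_-$ and ends in $D_+$. The preimages of $D_-$ and $D_+$ are relatively open intervals covering $[-1,1]$, so they intersect in a non-empty interval. The relatively open set $\{(t,s)\,|\,\pi_t(s)\in D\}$ therefore has non-empty connected sections for all $t$, and so it is connected. Its image lies in $B\cap D$ and contains $x$ and $x'$.
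\end{proof}

\begin{lem}\label{lem:glue}
For each $x\in D$ let $\lambda_x$ be an affine function on $\G_x$. Suppose that every point of $D$ has a neighbourhood $N$ such that $\lambda_x=\lambda_{x'}$ on $\G_x\cap\G_{x'}$ for all $x,x'\in N$. Then there are functions $f_j\colon J_j\to\R$ with
\[
\lambda_x(F)=\sum_{j=0}^kp_j\int f_j\dd F_j\qquad\text{for all } x\in D,\ F\in\G_x.
\]
By translation, the same holds with $D+r$ and $J_j+r$ in place of $D$ and $J_j$.
\end{lem}

\begin{proof}
The blocks of $F\in\G_x$ can be chosen independently among the finitely supported distributions on the intervals $I_j(x)$. Hence $\lambda_x(F)=\sum_jp_j\int\psi_{x,j}\dd F_j$ for some functions $\psi_{x,j}$ on $I_j(x)$.

Fix $j$ and $y,y'\in\R$, and let $B=\{x\in C\,|\,y,y'\in I_j(x)\}$. For $x\in B\cap D$, the increment $p_j(\psi_{x,j}(y')-\psi_{x,j}(y))$ is the difference of the values of $\lambda_x$ at two distributions which differ only in block $j$. Both belong to $\G_{x'}$ for all $x'$ near $x$. So the increment is locally constant on $B\cap D$, and it is constant by Lemma~\ref{lem:top}.

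Thus any two of the functions $\psi_{x,j}$ differ by a constant on their common domain. These domains are open intervals covering the interval $J_j$, so there is a function $f_j$ on $J_j$ which differs from each $\psi_{x,j}$ by a constant. Then $\lambda_x(F)-\sum_jp_j\int f_j\dd F_j$ depends only on $x$. It is locally constant, hence constant on $D$, and it can be absorbed into $f_0$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acerbi, C.\ and Sz\'ekely, B.\ (2014). Backtesting Expected Shortfall. \emph{Risk} 27(11), 76--81.

B\"auerle, N.\ and M\"uller, A.\ (2006). Stochastic orders and risk measures: consistency and bounds. \emph{Insurance Math.\ Econom.} 38, 132--148.

Bellini, F.\ and Bignozzi, V.\ (2015). On elicitable risk measures. \emph{Quant.\ Finance} 15, 725--733.

Brehmer, J.\ (2017). Elicitability and its application in risk management. arXiv:1707.09604.

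Chew, S.\,H.\ and Epstein, L.\,G.\ (1989). A unifying approach to axiomatic non-expected utility theories. \emph{J.\ Econom.\ Theory} 49, 207--240.

Delbaen, F., Bellini, F., Bignozzi, V.\ and Ziegel, J.\,F.\ (2016). Risk measures with the CxLS property. \emph{Finance Stoch.} 20, 433--453. arXiv:1411.0426.

Embrechts, P., Mao, T., Wang, Q.\ and Wang, R.\ (2021). Bayes risk, elicitability, and the Expected Shortfall. \emph{Math.\ Finance} 31, 1190--1217.

Fissler, T.\ and Hoga, Y.\ (2024). Backtesting systemic risk forecasts using multi-objective elicitability. \emph{J.\ Bus.\ Econom.\ Statist.} 42, 485--498.

Fissler, T., Liu, F., Wang, R.\ and Wei, L.\ (2024). Elicitability and identifiability of tail risk measures. arXiv:2404.14136.

Fissler, T.\ and Ziegel, J.\,F.\ (2016). Higher order elicitability and Osband's principle. \emph{Ann.\ Statist.} 44, 1680--1707.

Fissler, T.\ and Ziegel, J.\,F.\ (2021). On the elicitability of range value at risk. \emph{Stat.\ Risk Model.} 38, 25--46. Preprint: Evaluating Range Value at Risk Forecasts, arXiv:1902.04489.

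F\"ollmer, H.\ and Schied, A.\ (2002). Convex measures of risk and trading constraints. \emph{Finance Stoch.} 6, 429--447.

Frongillo, R.\ and Kash, I.\,A.\ (2021). Elicitation complexity of statistical properties. \emph{Biometrika} 108, 857--879.

Gneiting, T.\ (2011). Making and evaluating point forecasts. \emph{J.\ Amer.\ Statist.\ Assoc.} 106, 746--762.

Jouini, E., Schachermayer, W.\ and Touzi, N.\ (2006). Law invariant risk measures have the Fatou property. \emph{Adv.\ Math.\ Econ.} 9, 49--71.

Kou, S.\ and Peng, X.\ (2016). On the measurement of economic tail risk. \emph{Oper.\ Res.} 64, 1056--1072.

Mao, T.\ and Cai, J.\ (2018). Risk measures based on behavioural economics theory. \emph{Finance Stoch.} 22, 367--393.

Nolde, N.\ and Ziegel, J.\,F.\ (2017). Elicitability and backtesting: perspectives for banking regulation. \emph{Ann.\ Appl.\ Stat.} 11, 1833--1874.

Osband, K.\,H.\ (1985). \emph{Providing Incentives for Better Cost Forecasting}. PhD thesis, University of California, Berkeley.

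Rockafellar, R.\,T.\ (1970). \emph{Convex Analysis}. Princeton University Press.

Steinwart, I., Pasin, C., Williamson, R.\ and Zhang, S.\ (2014). Elicitation and identification of properties. \emph{Proc.\ Mach.\ Learn.\ Res.} 35, 482--526.

Wakker, P.\ (1993). Additive representations on rank-ordered sets II: the topological approach. \emph{J.\ Math.\ Econom.} 22, 1--26.

Wang, R.\ and Wei, Y.\ (2020). Risk functionals with convex level sets. \emph{Math.\ Finance} 30, 1337--1367.

Weber, S.\ (2006). Distribution-invariant risk measures, information, and dynamic consistency. \emph{Math.\ Finance} 16, 419--441.

Ziegel, J.\,F.\ (2016). Coherence and elicitability. \emph{Math.\ Finance} 26, 901--918.

\endgroup
\end{document}
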